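\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\OD}{ObsDiam}
\DeclareMathOperator{\Var}{Var}

\title[Limits of averaged metric measure spaces]
{Limits of averaged metric measure spaces \\ and Vershik's problem on K-automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

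\begin{abstract}
We construct a K-automorphism whose averaged metrics have no limit, even in
Gromov's compact space of pyramids, for any choice of the initial metric.
We also construct continuum many non-isomorphic K-automorphisms of equal entropy
whose averaged metrics concentrate to a point, at any prescribed rate slower than
that of independent variables.
This answers Vershik's question on limit objects negatively for Gromov's
topologies, and shows that the Gaussian concentration criterion for the Bernoulli
property is sharp.
Over the lamplighter group, we obtain a non-Bernoulli process whose Lipschitz
functions satisfy moment bounds of the same order as in the independent case.
\end{abstract}

\maketitle

\section{Introduction}

Bernoulli shifts are classified by their entropy.
This fails in the larger class of K-automorphisms: Ornstein \cite{O} found a
K-automorphism which is not Bernoulli, and Ornstein and Shields \cite{OSh} found
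uncountably many with a common entropy.

Vershik \cite{V} proposed to study this difference through the geometry of metric
measure spaces.
Let $T$ be an automorphism of a standard probability space $(\Omega,\mu)$.
Let $\rho$ be an {\it admissible metric}, that is, an integrable metric which is
separable on a set of full measure.
The {\it averaged metrics} are
\begin{equation}\label{eq:average}
\rho_n(x,y) := \frac1n \sum_{t=0}^{n-1} \rho(T^t x, T^t y).
\end{equation}
The growth of the covering numbers of $(\Omega,\rho_n,\mu)$ gives the scaling
entropy, whose theory is surveyed in \cite{VVZ}.
It does not separate K-automorphisms from Bernoulli shifts.
Vershik asked in \cite[Section 6]{V} whether the iterated spaces have a limit
object, and suggested that such objects might solve the isomorphism problem for
K-automorphisms.
His model was the theory of filtrations, where standardness is equivalent to the
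contraction of the iterated spaces to a point.
Vershik, Zatitskiy, and Petrov \cite[Introduction]{VZP} further asked how the
averaged metrics of a non-Bernoulli K-automorphism differ from those of a
Bernoulli shift.

The spaces in question have unbounded dimension.
Gromov \cite[Chapter $3\frac12_+$]{G} developed a convergence theory for exactly
this situation.
The set $\cX$ of metric measure spaces carries the {\it concentration topology},
which is weaker than the box and measured Gromov--Hausdorff topologies.
A sequence converging in it to the one-point space $*$ is a {\it L\'evy family}.
This topology has a compactification $\Pi$, whose elements are {\it pyramids} and
whose convergence is called {\it weak convergence}.
Thus the averaged spaces always have subsequential limits in $\Pi$, and divergence
in $\Pi$ rules out convergence in all the topologies just named.

One positive result is known.
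Marton and Shields \cite{MS} characterized the Bernoulli property of finite-valued
processes by the almost blowing-up property, which is a concentration property for
sets of exponentially small measure.
Concentration at this scale is also the basis of Austin's proof of the weak Pinsker
property \cite{A}.
These results do not say whether a limit exists, or whether any weaker
concentration distinguishes Bernoulli shifts among K-automorphisms.
We answer both questions here, using the language of stationary processes.

\begin{dfn}[Averaged space]
Let $G$ be a countable group.
A {\it process} over $G$ is a family $X=(X_g)_{g\in G}$ of random variables in a
complete separable metric space $(A,d)$, with finite first moment, whose law is
invariant under the shifts $(x_g)_g\mapsto(x_{gh})_g$.
A finite set $A$ is given the discrete metric.
For a finite set $F\subset G$, the {\it averaged space} $M_F(X)$ is $A^F$ with the
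law of $X_F:=(X_g)_{g\in F}$ and the metric
\[
d_F(x,y) := \frac1{|F|}\sum_{g\in F} d(x_g,y_g).
\]
If the group is not specified, then $G=\Z$, and we write
$M_n(X):=M_{\{0,\dots,n-1\}}(X)$.
\end{dfn}

Two processes are {\it isomorphic} if their shifts are isomorphic as
measure-preserving actions.
A {\it K-process} is one whose shift is a K-automorphism.
The completion of $(\Omega,\rho_n,\mu)$ is $M_n(X)$ for the process $X_t(x)=T^tx$.
Hence a statement about all processes isomorphic to a given one covers all
admissible metrics.

Our first theorem shows that the limit object need not exist.

\begin{thm}\label{thm:nolimit}
There is a finite-valued K-process $X$ with the following properties.
\begin{enumerate}
\item For every process $Y$ isomorphic to $X$, the sequence $\{M_n(Y)\}_{n=1}^\infty$
is not a L\'evy family, but it has a subsequence which is a L\'evy family.
In particular, it does not converge in $\Pi$.
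\item If $t_n>0$ and the rescaled spaces $t_nM_n(X)$ converge in $\Pi$, then the
limit is the smallest pyramid $\{*\}$ or the largest pyramid $\cX$.
\end{enumerate}
\end{thm}

Our second theorem shows that the limit, when it exists, does not even detect the
Bernoulli property.

\begin{thm}\label{thm:levy}
Let $\omega\colon\N\to[1,\infty)$ be nondecreasing and unbounded.
There are continuum many pairwise non-isomorphic finite-valued K-processes $X$ of
the same entropy, none of which is a factor of an i.i.d.\ process, such that
\begin{equation}\label{eq:conc}
\PP(|f-\E f|\ge r)\le 2\exp\Bigl(-\frac{nr^2}{C\,\omega(n)}\Bigr)
\end{equation}
for all $n\in\N$, $r>0$, and $1$-Lipschitz functions $f$ on $M_n(X)$.
Here $C$ is an absolute constant.
\end{thm}

The assumption on $\omega$ is optimal.
If $\omega$ is bounded, then \eqref{eq:conc} gives the blowing-up property, so that
$X$ is Bernoulli by \cite{MS}; see also \cite{CGT}.

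\begin{cor}\label{cor:point}
Let $Y$ be isomorphic to an i.i.d.\ process or to one of the processes in Theorem
\ref{thm:levy}.
Then $M_n(Y)$ concentrates to $*$.
\end{cor}

For independent variables, Lipschitz functions fluctuate at the order $n^{-1/2}$,
and Theorem \ref{thm:levy} comes arbitrarily close to this order.
Vershik's program also includes actions of amenable groups.
For many of these groups we reach the order exactly.
Let $\delta_g(f)$ denote the largest change of a function $f$ caused by changing
only the coordinate $g$.

\begin{thm}\label{thm:group}
Let $G$ be a countable amenable group containing $\bigoplus_{\N}\Z/2\Z$, for
example the lamplighter group.
There is a $\{0,1\}$-valued process $X$ over $G$ which has trivial tail, is not a
factor of an i.i.d.\ process, and satisfies
\begin{equation}\label{eq:moment}
\|f(X_F)-\E f(X_F)\|_{L^p}\le C_p\Bigl(\sum_{g\in F}\delta_g(f)^2\Bigr)^{1/2}
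\end{equation}
for all $p\in[2,\infty)$, finite $F\subset G$, and $f\colon\{0,1\}^F\to\R$, where
$C_p$ depends only on $p$.
In particular, $\OD(M_F(X);-\kappa)\le 2C_2/\sqrt{\kappa|F|}$.
\end{thm}

The inequalities \eqref{eq:moment} are the moment concentration bounds of
\cite{CCR}.
We do not know whether an example as in Theorem \ref{thm:group} exists over $\Z$.

\begin{rem}
The term ``limit object'' is not given a formal meaning in \cite{V}, and we
interpret it in Gromov's sense.
Our results do not exclude invariants built from the relative position of several
metrics.
The question in \cite{V} is first phrased with the maximum in place of the average
in \eqref{eq:average}, together with the comment that the average should be the
main object; it is the one used in \cite{VZP,VVZ}.
For the maximum the answer is immediate.
The spaces increase in the Lipschitz order, so they converge in $\Pi$.
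For every finite-valued process with nonatomic law, the limit consists of all
spaces of diameter at most $1$.
\end{rem}

Section \ref{sec:pre} collects the known facts that we use.
Section \ref{sec:inv} treats a quantity which measures concentration at every scale
and whose decay passes to factors.
In Section \ref{sec:const}, we build a tower of processes in which each level is
invisible on short windows but strongly affects the averaged metric on long ones.
Two different choices of its parameters give Theorems \ref{thm:levy} and
\ref{thm:nolimit}, in Sections \ref{sec:levy} and \ref{sec:nolimit}.
Theorem \ref{thm:group} is proved in Section \ref{sec:group}.

\section{Preliminaries}\label{sec:pre}

Our general references for metric measure geometry are \cite{G,S}.

\subsection{Observable diameter and pyramids}

An {\it mm-space} $M=(M,d,\mu)$ is a complete separable metric space with a Borel
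probability measure.
We identify it with the support of $\mu$, and put $tM:=(M,td,\mu)$.

\begin{dfn}[Observable diameter]
For $0<\kappa<1$, we set
\[
\OD(M;-\kappa):=\sup_f\ \inf\{\,b-a \mid \mu(a\le f\le b)\ge1-\kappa\,\},
\]
where $f$ ranges over the $1$-Lipschitz functions on $M$.
A sequence $\{M_n\}$ is a {\it L\'evy family} if $\OD(M_n;-\kappa)\to0$ for every
$\kappa$.
\end{dfn}

We write $M'\prec M$ if there is a measure-preserving $1$-Lipschitz map from $M$ to
$M'$.
A {\it pyramid} is a nonempty, box-closed, downward closed, and directed subset of
$(\cX,\prec)$.
An mm-space $M$ is identified with $\{M'\mid M'\prec M\}$, and weak convergence is
Kuratowski convergence with respect to the box distance.
We need only two properties of this convergence.

\begin{prop}[\cite{S}, {\cite[Section 2]{EKM}}]\label{prop:extreme}
A sequence $\{M_n\}$ converges weakly to $\{*\}$ exactly when it is a L\'evy
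family.
It converges weakly to $\cX$ exactly when $\OD(M_n;-\kappa)\to\infty$ for all
$\kappa\in(0,1)$.
\end{prop}

The next statement is part of the limit formula of Ozawa and Shioya, whose proof
was completed by Yokota.

\begin{prop}[{\cite[Theorem 1.1]{OS}}, \cite{Y}]\label{prop:formula}
If $\{M_n\}$ converges weakly and $0<\kappa<\kappa'<1$, then
\[
\limsup_{n\to\infty}\OD(M_n;-\kappa')\le\liminf_{n\to\infty}\OD(M_n;-\kappa).
\]
\end{prop}

\subsection{Stationary processes}

A process $Y$ is a {\it factor} of $X$ if it has the law of
$(\psi((X_{kg})_{k\in G}))_{g\in G}$ for some measurable map $\psi$.
It is a {\it block factor} if $\psi$ depends on finitely many coordinates.
A {\it F{\o}lner sequence} consists of finite sets $F_n\subset G$ with
$|kF_n\setminus F_n|=o(|F_n|)$ for every $k\in G$.

The {\it tail} of $X$ is $\bigcap_F\sigma(X_g: g\notin F)$, where $F$ ranges over
finite sets.
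A finite-valued process over $\Z$ with trivial tail is a K-process.

\begin{lem}\label{lem:tail}
Suppose that, for each finite $F\subset G$, the process $X$ can be realized
together with a random element $Y$ and a countable independent family $(\xi_s)$,
independent of $Y$, so that the following hold.
\begin{enumerate}
\item Each $X_g$ is a function of $Y$ and finitely many $\xi_s$, and each $\xi_s$
is used for only finitely many $g$.
\item $X_F$ is independent of $Y$.
\end{enumerate}
Then $X$ has trivial tail.
\end{lem}

\begin{proof}
By (1) and Kolmogorov's zero-one law applied conditionally on $Y$, every tail event
is $\sigma(Y)$-measurable up to a null set.
By (2), it is independent of $X_F$.
As $F$ is arbitrary, it is independent of itself.
\end{proof}

\subsection{Bounded differences}

We call an mm-space {\it $\sigma$-subgaussian} if
$\E e^{\lambda(f-\E f)}\le e^{\sigma^2\lambda^2/2}$ for all $\lambda\in\R$ and all
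$1$-Lipschitz $f$.
This implies $\PP(|f-\E f|\ge r)\le2e^{-r^2/2\sigma^2}$.

\begin{prop}[\cite{Mc}]\label{prop:mcd}
If $f$ is a function of finitely many independent random variables, then
\[
\E e^{\lambda(f-\E f)}\le\exp\Bigl(\frac{\lambda^2}{8}\sum_s\delta_s(f)^2\Bigr).
\]
\end{prop}

\begin{lem}\label{lem:block}
Let $X$ be a finite-valued process such that each $X_t$ is a function of
$(\xi_s)_{s\in t+D}$, where the $\xi_s$ are independent and $|D|\le K$.
Then $M_n(X)$ is $K/(2\sqrt n)$-subgaussian.
\end{lem}

\begin{proof}
View a $1$-Lipschitz function $f$ on $M_n(X)$ as a function of $\xi$.
Then $\delta_s(f)\le\frac1n\#\{0\le t<n\mid s\in t+D\}$.
Thus $\max_s\delta_s(f)\le K/n$ and $\sum_s\delta_s(f)\le K$, and Proposition
\ref{prop:mcd} applies.
\end{proof}

The bound involves the cardinality of $D$ but not its diameter.

\section{Concentration and factors}\label{sec:inv}

Let $W$ denote the Kantorovich distance.
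Thus $W(\mu,\nu)$ is the least expected distance over couplings of $\mu$ and $\nu$,
and it is also the supremum of $\int f\,d\mu-\int f\,d\nu$ over $1$-Lipschitz $f$.
The following is a quantitative form of the notion of extremality in Ornstein
theory (see \cite{OW,A}).

\begin{dfn}
For an mm-space $M=(M,d,\mu)$ with finite first moment and $a\ge0$, we set
\[
\Delta(M;a):=\sup\sum_u p_uW(\mu_u,\mu).
\]
The supremum is over all finite decompositions $\mu=\sum_up_u\mu_u$ into
probability measures with $p_u>0$ and $-\sum_up_u\log p_u\le a$.
\end{dfn}

Equivalently, the $\mu_u$ are the conditional laws of a random point of $M$ given a
finite-valued random variable $U$ with entropy $H(U)\le a$.
Part (1) of the next lemma is a standard transportation estimate (cf.\ \cite{M}).

\begin{lem}\label{lem:delta}
\begin{enumerate}
\item If $M$ is $\sigma$-subgaussian, then $\Delta(M;a)\le\sigma\sqrt{2a}$.
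\item If $\Delta(M_n;\log2)\to0$, then $\{M_n\}$ is a L\'evy family.
The converse holds if $\diam M_n\le1$ for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $p_u\mu_u\le\mu$, Jensen's inequality gives
\[
\lambda\int(f-\E f)\,d\mu_u\le\frac{\sigma^2\lambda^2}2+\log\frac1{p_u}
\]
for $1$-Lipschitz $f$ and $\lambda>0$.
Hence $W(\mu_u,\mu)\le\sigma\sqrt{2\log(1/p_u)}$.
We average this and use the concavity of the square root.

(2) Put $\Lambda(M):=\sup_f\E|f-\E f|$, the supremum being over $1$-Lipschitz $f$.
Decomposing $\mu$ according to whether $f\ge\E f$, we get
$\Lambda(M)\le\Delta(M;\log2)$.
This proves the first assertion.

Now let $\diam M\le1$ and $0<\theta<1$.
In any decomposition, $p_uW(\mu_u,\mu)\le\Lambda(M)$.
There are at most $1/\theta$ indices with $p_u\ge\theta$.
If the entropy is at most $\log2$, the other indices have total weight at most
$\log2/\log(1/\theta)$.
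Therefore
\[
\Delta(M;\log2)\le\frac{\Lambda(M)}\theta+\frac{\log2}{\log(1/\theta)}.
\]
The converse follows, since $\Lambda(M_n)\to0$ for a L\'evy family of bounded
diameter.
\end{proof}

\begin{prop}\label{prop:factor}
Let $\{F_n\}$ be a F{\o}lner sequence, let $a_n\ge0$, and let $Y$ be a factor of
$X$.
If $\Delta(M_{F_n}(X);a_n)\to0$, then $\Delta(M_{F_n}(Y);a_n)\to0$.
\end{prop}

\begin{proof}
Realize $Y$ as a function of $X$, and embed its state space isometrically in a
separable Banach space $B$.
The embedding does not change Kantorovich distances.

Fix $\ep>0$.
Bounded Lipschitz functions of finitely many coordinates of $X$ are dense among the
integrable $B$-valued functions of $X$.
So there are a finite set $D\subset G$, a constant $L$, and a bounded map
$\varphi\colon A^D\to B$ with
\[
\E\|Y_e-\varphi(X_D)\|<\ep,\qquad
\|\varphi(x)-\varphi(y)\|\le L\sum_{k\in D}d(x_k,y_k).
\]
Define $\Phi_n\colon A^{F_n}\to B^{F_n}$ by
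$\Phi_n(x)_g:=\varphi((x_{kg})_{k\in D})$ if $Dg\subset F_n$, and $\Phi_n(x)_g:=0$
otherwise.
This map is $L|D|$-Lipschitz.
By the F{\o}lner property, $\E\,d_{F_n}(\Phi_n(X_{F_n}),Y_{F_n})<\ep$ for large $n$.

Let a finite-valued $U$ with $H(U)\le a_n$ be jointly distributed with $Y_{F_n}$.
Gluing along $Y_{F_n}$, we realize $U$ on the same space as $X$.
Replacing $Y_{F_n}$ by $\Phi_n(X_{F_n})$ moves its law by at most $\ep$, and moves
its conditional laws by at most $\ep$ on average.
Hence
\[
\Delta(M_{F_n}(Y);a_n)\le2\ep+L|D|\,\Delta(M_{F_n}(X);a_n)
\]
for large $n$.
Let $n\to\infty$ and then $\ep\to0$.
\end{proof}

\begin{cor}\label{cor:iid}
If $X$ is a factor of an i.i.d.\ process, then $\Delta(M_{F_n}(X);a_n)\to0$ for
every F{\o}lner sequence $\{F_n\}$ and every $a_n=o(|F_n|)$.
\end{cor}

\begin{proof}
We may truncate the metric of the i.i.d.\ process at $1$.
Its averaged spaces are then $1/(2\sqrt{|F_n|})$-subgaussian by Proposition
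\ref{prop:mcd}.
Apply Lemma \ref{lem:delta}(1) and Proposition \ref{prop:factor}.
\end{proof}

\section{Construction of K-processes}\label{sec:const}

We construct processes $Y^1,Y^2,\dots$ such that $Y^j$ is a randomized encoding of
$Y^{j+1}$.
The encoding combines two classical devices.
Different symbols are represented by signals of very different speeds, as in
Feldman's patterns \cite{F}.
The signal is then split into shares by Shamir's scheme \cite{Sh}, and we send
these shares with widely different delays.
Hierarchies of locally invisible constraints were used for another purpose by
Bradley and Pruss \cite{BP}.
All intervals in this section are intervals of integers.

\subsection{Slow processes}

Let $q$ be a prime and $0<\eta<1$.
Choose $b\in\N$ with $(1-\eta/2)^b\le\eta/2$.
Let $u_t\in\{0,1\}$ and $v_t\in\F_q$, $t\in\Z$, be mutually independent, with
$\PP(u_t=1)=\eta/2$ and $v_t$ uniform.
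Call $t$ a {\it marker} if $u_t=1$ or if $u$ vanishes on $(t-b,t]$.
A given time is a marker with probability at most $\eta$.
The last marker $m(t)\le t$ always lies in $(t-b,t]$.

\begin{dfn}
The process $S_t:=v_{m(t)}$ is the {\it slow process} in $\F_q$ with {\it rate}
$\eta$ and {\it memory} $b$.
We call $(u,v)$ its {\it noise}.
\end{dfn}

The variable $S_t$ is uniform and depends only on the noise in $(t-2b,t]$.
In particular, $S$ is ergodic.
Moreover, $\PP(S_t\ne S_{t-1})\le\eta$.

\subsection{The tower}

Fix primes $q_1,q_2,\dots$ with $\sum_j1/q_j\le1/100$.
Put
\[
A_j:=\F_{q_j}^{\,q_j},\qquad \ep_j:=\frac1{q_j|A_{j+1}|^2},
\]
and order each $A_j$ linearly.
The coordinates of $y\in A_j$ are written $y(i)$, $0\le i<q_j$.

Level $j$ uses slow processes $R^j$ and $S^{j,a}$, $a\in A_{j+1}$, in $\F_{q_j}$.
All noises at all levels are independent.
We denote the rate, memory, and last marker of $R^j$ by $\eta_j$, $b_j$, and
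$m_j(t)$, and the rate of $S^{j,a}$ by $\eta_{j,a}$.

Start with $\eta_1:=1/2$.
Given $R^j$, choose $\eta_{j,a}$ and then $\ell_{j,a}\in\N$, successively in
increasing order of $a$, so that
\begin{gather}
b_j\sum_a\eta_{j,a}\le\frac1{q_j},\qquad
\ell_{j,a}\,\eta_{j,a'}\le\ep_j\quad\text{for }a<a',\label{eq:par1}\\
\E\max_{c\in\F_{q_j}}\frac{\#\{0\le s<\ell_{j,a}\mid S^{j,a}_s=c\}}{\ell_{j,a}}
\le\frac1{q_j}+\ep_j.\label{eq:par2}
\end{gather}
The ergodic theorem provides \eqref{eq:par2}.
Let $\ell_j$ be the largest of $b_j$ and the $\ell_{j,a}$.
The next rate may be any positive number satisfying
\begin{equation}\label{eq:par3}
\ell_j\,q_{j+1}\eta_{j+1}\le\ep_j.
\end{equation}

For a {\it delay} $L_j\in\N$, we define the $A_j$-valued process $Y^j$ from an
$A_{j+1}$-valued process $Y^{j+1}$ by
\begin{equation}\label{eq:code}
Z^j_t:=S^{j,Y^{j+1}_t}_t,\qquad E^j_t:=Z^j_{m_j(t)},\qquad
Y^j_t(i):=R^j_{t+iL_j}+iE^j_{t+iL_j}.
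\end{equation}
Let $\xi^j_t$ collect all noise of level $j$ at time $t$.
Let $w_j$ be $2b_j$ plus twice the largest memory of the $S^{j,a}$.
Then $Y^j_t$ is a function of $(\xi^j,Y^{j+1})$ on
$t+\{0,L_j,\dots,(q_j-1)L_j\}+(-w_j,0]$.
We put $D_0:=\{0\}$ and
\begin{gather*}
D_j:=D_{j-1}+\{0,L_j,\dots,(q_j-1)L_j\}+(-w_j,0],\\
N_j:=L_j-\diam D_{j-1}-2b_j,\\
K_j:=2b_j\prod_{i<j}q_iw_i,\qquad
Q_j:=\sum_{i\le j}\bigl(q_iL_i+|A_{i+1}|^2\ell_i\bigr).
\end{gather*}
We regard $N_j$, rather than $L_j$, as the free parameter, and assume
$1\le N_1<N_2<\cdots$.
It is essential that $K_j$ and the conditions \eqref{eq:par1}--\eqref{eq:par3} do
not involve the delays.

To obtain the infinite tower, set $Y^j:=0$ for $j>J$ and define $Y^J,\dots,Y^1$ by
\eqref{eq:code}.
Take a subsequential weak limit of the joint law of $(\xi^j,Y^j)_{j\ge1}$ as
$J\to\infty$.
Each relation in \eqref{eq:code} involves finitely many finite-valued variables.
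So the limit is stationary, satisfies \eqref{eq:code} for all $j$, and makes
$(\xi^1,\dots,\xi^j)$ independent of $Y^{j+1}$.
We call it the {\it tower} and put
\[
X:=Y^1.
\]
Then $X_t$ is a function of $(\xi^1,\dots,\xi^j,Y^{j+1})$ on $t+D_j$.
Since $R^j$ and $E^j$ change only at markers of $R^j$,
\begin{equation}\label{eq:jump}
\PP(Y^j_t\ne Y^j_{t-1})\le q_j\eta_j.
\end{equation}

\subsection{Short windows}

\begin{lem}\label{lem:hide}
Let $I$ be an interval with $|I|+2b_j\le L_j$.
Then $Y^j_I$ is independent of $Y^{j+1}$, and its $q_j$ coordinates are independent
copies of $R^j_I$.
In particular, $Y^j_0$ is uniform on $A_j$.
\end{lem}

\begin{proof}
Let $(u,v)$ be the noise of $R^j$.
It is independent of $(Z^j,Y^{j+1})$, on which we condition.
The intervals $I_i:=I+iL_j+(-2b_j,0]$, $0\le i<q_j$, are disjoint.
Put $\tilde v_s:=v_s+iZ^j_s$ for $s\in I_i$.
On the union of these intervals, $(u,\tilde v)$ has the same conditional law as
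$(u,v)$.
Moreover, $Y^j_t(i)=\tilde v_{m_j(t+iL_j)}$ for $t\in I$, and this depends only on
$(u,\tilde v)$ in $I_i$.
\end{proof}

Let $X^J$ be the process obtained in place of $X$ when $Y^J$ is replaced by $q_J$
independent copies of $R^J$, independent of the noise at lower levels.
It is a block factor of an i.i.d.\ process.
It depends only on $R^J$ and the parameters of the levels $j<J$.

\begin{prop}\label{prop:short}
\begin{enumerate}
\item If $n\le N_J$, then $M_n(X)=M_n(X^J)$, and this space is
$K_J/(2\sqrt n)$-subgaussian.
The same bound holds for the pair $(X,B)$, where $B$ is any independent
finite-valued i.i.d.\ process.
\item The process $X$ has trivial tail.
\end{enumerate}
\end{prop}

\begin{proof}
The block $X_{[0,n)}$ is a function of $\xi^1,\dots,\xi^{J-1}$ and $Y^J_I$, where
$I$ is an interval with $|I|=n+\diam D_{J-1}$.
These noises are independent of $(Y^J,Y^{J+1})$.
If $n\le N_J$, Lemma \ref{lem:hide} shows that $X_{[0,n)}$ is independent of
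$Y^{J+1}$ and has the law of $X^J_{[0,n)}$.

Both $X^J_t$ and $(X^J_t,B_t)$ are functions of i.i.d.\ variables indexed by
$t+D_{J-1}+(-2b_J,0]$.
This set has at most $K_J$ elements, so Lemma \ref{lem:block} gives (1).
Since $N_J\to\infty$, Lemma \ref{lem:tail} with $Y=Y^{J+1}$ gives (2).
\end{proof}

\subsection{Long windows}

Consider any coupling of two copies of the tower; it need not be stationary.
The variables of the second copy carry a bar.
For fixed $n$ and events $\mathcal B_t$, $t\in\Z$, we write
\[
\langle\mathcal B\rangle:=\frac1n\sum_{t=0}^{n-1}\PP(\mathcal B_t).
\]
Shifting the time index by $s$ changes this average by at most $|s|/n$.

\begin{lem}\label{lem:sep}
For every coupling and all $n,J\in\N$,
\[
\langle X\ne\bar X\rangle\ge
\langle Y^{J+1}\ne\bar Y^{J+1}\rangle-\frac1{10}-\frac{Q_J}n.
\]
\end{lem}

\begin{proof}
Fix $j$ and drop this index from $q,L,\ep,R,S,E,Z$.

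If $E_t\ne\bar E_t$, then $R_t+iE_t=\bar R_t+i\bar E_t$ for exactly one $i\in\F_q$.
Hence
\begin{align}
\langle Y^j\ne\bar Y^j\rangle
&\ge\frac1q\sum_{i=0}^{q-1}\langle R+iE\ne\bar R+i\bar E\rangle-\frac{qL}n\notag\\
&\ge\langle E\ne\bar E\rangle-\frac1q-\frac{qL}n.\label{eq:sep1}
\end{align}

If $E_t\ne Z_t$, then $Y^{j+1}$ or some $S^a$ is nonconstant on $(t-b_j,t]$.
By \eqref{eq:par1}, \eqref{eq:par3}, and \eqref{eq:jump}, this has probability at
most $2/q$.
Thus
\begin{equation}\label{eq:sep2}
\langle E\ne\bar E\rangle\ge\langle Z\ne\bar Z\rangle-\frac4q.
\end{equation}

Next take $a<a'$ in $A_{j+1}$ and put $\ell:=\ell_{j,a}$.
Define
\begin{gather*}
\mathcal B_t:=\{Y^{j+1}_t=a,\ \bar Y^{j+1}_t=a'\},\qquad
\mathcal C_t:=\mathcal B_t\cap\{S^a_t=\bar S^{a'}_t\},\\
\Theta_t:=\max_c\frac{\#\{0\le s<\ell\mid S^a_{t+s}=c\}}{\ell}-\frac1q\ \ge0.
\end{gather*}
By \eqref{eq:par2}, $\E\Theta_t\le\ep$.
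Outside an event of probability at most $3\ep$, the three processes $Y^{j+1}$,
$\bar Y^{j+1}$, and $\bar S^{a'}$ are constant on $[t,t+\ell)$.
When they are constant,
\[
\frac1\ell\sum_{s=0}^{\ell-1}\mathbf1_{\mathcal C_{t+s}}
\le\frac1q\mathbf1_{\mathcal B_t}+\Theta_t.
\]
Taking expectations and averaging over $t$, we get
\[
\langle\mathcal C\rangle\le\frac1q\langle\mathcal B\rangle+4\ep+\frac{\ell_j}n.
\]
The same holds for $a>a'$, by exchanging the two copies.
Summing over $a\ne a'$ bounds the average probability that
$Y^{j+1}_t\ne\bar Y^{j+1}_t$ and $Z_t=\bar Z_t$.
It follows that
\begin{equation}\label{eq:sep3}
\langle Z\ne\bar Z\rangle\ge\langle Y^{j+1}\ne\bar Y^{j+1}\rangle
-\frac5q-\frac{|A_{j+1}|^2\ell_j}n.
\end{equation}
We add \eqref{eq:sep1}--\eqref{eq:sep3} over $j\le J$ and use
$\sum_j10/q_j\le1/10$.
\end{proof}

\begin{prop}\label{prop:long}
Let $n\ge10Q_J$.
\begin{enumerate}
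\item If $a\ge H(Y^{J+1}_{[0,n)})$, then $\Delta(M_n(X);a)\ge1/8$.
\item If $nq_{J+1}\eta_{J+1}\le1/100$, then $\Delta(M_n(X);\log2)\ge1/8$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U$ be a finite-valued function of $Y^{J+1}$, and let $\mu_u$ be the law of
$X_{[0,n)}$ given $U=u$.
Sample $U$ and $\bar U$ independently, and couple $\mu_U$ with $\mu_{\bar U}$
optimally.
Then sample the rest of each tower from its conditional law.
For this coupling, the triangle inequality for $W$ and Lemma \ref{lem:sep} give
\begin{equation}\label{eq:long}
2\Delta(M_n(X);H(U))\ge\langle X\ne\bar X\rangle
\ge\langle Y^{J+1}\ne\bar Y^{J+1}\rangle-\frac15.
\end{equation}

For (1), take $U=Y^{J+1}_{[0,n)}$.
The last average in \eqref{eq:long} then equals $1-1/|A_{J+1}|\ge0.99$.

For (2), let $U$ indicate whether $Y^{J+1}_0$ belongs to a fixed set of
$\lfloor|A_{J+1}|/2\rfloor$ symbols.
Then $\PP(U\ne\bar U)\ge0.49$.
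By \eqref{eq:jump}, each copy of $Y^{J+1}$ is constant on $[0,n)$ with probability
at least $0.99$.
So the last average in \eqref{eq:long} is at least $0.47$.
\end{proof}

\section{Proof of Theorem \ref{thm:levy}}\label{sec:levy}

Here we fix all rates first and choose the delays afterwards.

\begin{proof}[Proof of Theorem \ref{thm:levy}]
Put $p_j:=q_j\eta_j$, which is at most $1/2$ for $j\ge2$.
By \eqref{eq:jump} and Fano's inequality,
\begin{equation}\label{eq:fano}
H(Y^j_{[0,n)})\le\log|A_j|+nh_j
\end{equation}
for $j\ge2$, where
\[
h_j:=-p_j\log p_j-(1-p_j)\log(1-p_j)+p_j\log|A_j|.
\]
Choose the rates so that, in addition to \eqref{eq:par1}--\eqref{eq:par3}, we have
$K_j^2h_{j+1}\le1/j$.
This is possible because $K_j$ is determined before $\eta_{j+1}$.
The choice does not involve $\omega$.

Next choose integers $N_1^0<N_1^1<N_2^0<N_2^1<\cdots$ inductively so that
\[
\omega(N_J^0)\ge K_{J+1}^2,\qquad
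N_J^1h_{J+1}\ge\log|A_{J+1}|,\qquad N_J^1\ge10Q_J.
\]
The last inequality is required for each of the finitely many values of $Q_J$
arising from $N_J=N_J^0$ and $N_j\in\{N_j^0,N_j^1\}$, $j<J$.

For $\theta\in\{0,1\}^{\N}$, let $X_\theta$ be the process of Section
\ref{sec:const} with $N_j=N_j^{\theta_j}$.
Let $\hat X_\theta$ be its product with an independent $A_1$-valued i.i.d.\ process
of entropy $\log|A_1|-h(X_\theta)$, where $h$ denotes the entropy rate.
Each $\hat X_\theta$ is a K-process of entropy $\log|A_1|$.

Given $n$, let $J$ be the least index with $n\le N_J$.
If $J\ge2$, then $K_J^2\le\omega(N^0_{J-1})\le\omega(n)$.
Hence Proposition \ref{prop:short} gives \eqref{eq:conc} for $\hat X_\theta$, with
$C=K_1^2$.

Put $n_J:=N_J^1$ and $a_J:=2n_Jh_{J+1}$, so that $a_J=o(n_J)$.
If $\theta_J=1$, then Proposition \ref{prop:short} and Lemma \ref{lem:delta}(1)
give
\begin{equation}\label{eq:small}
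\Delta(M_{n_J}(\hat X_\theta);a_J)\le K_J\sqrt{h_{J+1}}\le J^{-1/2}.
\end{equation}
If $\theta_J=0$, then \eqref{eq:fano} and Proposition \ref{prop:long}(1) give
\begin{equation}\label{eq:large}
\Delta(M_{n_J}(X_\theta);a_J)\ge1/8.
\end{equation}
Recall that $X_\theta$ is a factor of $\hat X_\theta$.
If $\theta$ has infinitely many zeros, then \eqref{eq:large} and Corollary
\ref{cor:iid} show that $\hat X_\theta$ is not a factor of an i.i.d.\ process.

Suppose that $\theta$ and $\theta'$ differ in infinitely many places.
After exchanging them if necessary, $\theta_J=0$ and $\theta'_J=1$ for infinitely
many $J$.
Apply Proposition \ref{prop:factor} along these $J$.
By \eqref{eq:small} and \eqref{eq:large}, $X_\theta$ is not a factor of
$\hat X_{\theta'}$.
So $\hat X_\theta$ and $\hat X_{\theta'}$ are not isomorphic.

Finally, there are continuum many sequences with infinitely many zeros, any two of
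which differ in infinitely many places.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:point}]
The i.i.d.\ case follows from Corollary \ref{cor:iid} and Lemma \ref{lem:delta}(2).
For the other case, we may replace $\omega(n)$ by $\min\{\omega(n),\sqrt n\}$
before carrying out the construction, which only strengthens \eqref{eq:conc}.
We always do so.
Then $\{M_n(\hat X_\theta)\}$ is a L\'evy family of diameter at most $1$, and Lemma
\ref{lem:delta}(2) and Proposition \ref{prop:factor} apply.
\end{proof}

\section{Proof of Theorem \ref{thm:nolimit}}\label{sec:nolimit}

This time we choose the rates and the delays alternately.
To handle rescaling, we need one more lemma.
Let $\gamma(\kappa)$ be the length of the centered interval of standard Gaussian
measure $1-\kappa$.

\begin{lem}\label{lem:clt}
Let $Z$ be a finite-valued block factor of an i.i.d.\ process, with $Z_0$
nonconstant.
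There is $v>0$ such that, for every $\ep\in(0,1/2)$ and all sufficiently large $n$,
\[
\frac{v\,\gamma(\kappa)}4\le\sqrt n\,\OD(M_n(Z);-\kappa)\le\frac{4v}{\sqrt\kappa},
\qquad\ep\le\kappa\le1-\ep.
\]
\end{lem}

\begin{proof}
Choose $r$ so that blocks of $Z$ separated by gaps of length $r$ are mutually
independent.
Put
\[
v^2:=\sup_{m,f}\frac{\Var f(Z_{[0,m)})}{m+r},
\]
where $f$ is $1$-Lipschitz for the unnormalized Hamming distance.
Then $v>0$, and $v<\infty$ by Lemma \ref{lem:block}.
For $n\ge r$, each $1$-Lipschitz function on $M_n(Z)$ has variance at most
$2v^2/n$.
Chebyshev's inequality gives the upper bound.

Choose $m$ and a centered $f$ with variance at least $(m+r)v^2/4$.
Sum $f$ over $\lfloor n/(m+r)\rfloor$ blocks of length $m$ in $[0,n)$, separated by
gaps of length $r$, and divide by $n$.
The resulting function $f_n$ is $1$-Lipschitz on $M_n(Z)$.
By the central limit theorem, the distribution function of $\sqrt nf_n/v$ converges
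uniformly to that of a centered Gaussian with variance at least $1/4$.
Under this Gaussian, every interval of length $\gamma(\kappa)/4$ has measure less
than $1-\kappa$, with a gap that is uniform for $\kappa\in[\ep,1-\ep]$.
This gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nolimit}]
Suppose that $R^J$ and all levels below $J$ have been chosen.
Then $X^J$ and $K_J$ are determined.
Let $v_J$ be the constant of Lemma \ref{lem:clt} for $X^J$.
Choose $N_J\ge JK_J^2$, larger than the preceding $N_j$, so that the estimates of
that lemma hold for $n=N_J$ and $\ep=1/(J+2)$.
Complete level $J$ and put $n_J:=10Q_J$.
Then choose $\eta_{J+1}$ satisfying \eqref{eq:par3} and
$n_Jq_{J+1}\eta_{J+1}\le1/100$.

By Propositions \ref{prop:short} and \ref{prop:long}(2) and Lemma
\ref{lem:delta}(1), the resulting $X$ is a K-process with
\begin{equation}\label{eq:two}
\lim_{J\to\infty}\Delta(M_{N_J}(X);\log2)=0,\qquad
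\Delta(M_{n_J}(X);\log2)\ge\frac18.
\end{equation}

(1) Let $Y$ be isomorphic to $X$.
By \eqref{eq:two}, Proposition \ref{prop:factor}, and Lemma \ref{lem:delta}(2),
$\{M_{N_J}(Y)\}$ is a L\'evy family.
Suppose that the whole sequence $\{M_n(Y)\}$ is a L\'evy family.
It remains so when the metric of the state space is truncated at $1$.
The same two results then give $\Delta(M_n(X);\log2)\to0$, contrary to
\eqref{eq:two}.
Divergence in $\Pi$ follows from Proposition \ref{prop:extreme}.

(2) Assume that $t_nM_n(X)$ converges weakly, and put
$O_n(\kappa):=t_n\OD(M_n(X);-\kappa)$.
Let $s\in[0,\infty]$ be a limit point of $t_{N_J}v_J/\sqrt{N_J}$.
We apply Proposition \ref{prop:formula} to the pairs $\kappa<\sqrt\kappa$ and
$\kappa/2<\kappa$.
Since $M_{N_J}(X)=M_{N_J}(X^J)$, this gives
\begin{equation}\label{eq:scale}
\frac{s\,\gamma(\sqrt\kappa)}4\le\liminf_{n\to\infty}O_n(\kappa)
\le\limsup_{n\to\infty}O_n(\kappa)\le4s\sqrt{\frac2\kappa}
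\end{equation}
for every $\kappa\in(0,1)$.
By Proposition \ref{prop:extreme}, the limit is $\{*\}$ if $s=0$ and is $\cX$ if
$s=\infty$.

Suppose that $0<s<\infty$.
By (1), there is $\kappa_0$ such that $\OD(M_n(X);-\kappa_0)$ is bounded away from
zero along a subsequence.
The upper bound in \eqref{eq:scale} shows that $t_n$ is at most some constant $t$
along this subsequence.
As $\diam M_n(X)\le1$, we get $\liminf_nO_n(\kappa)\le t$ for all $\kappa$.
This contradicts the lower bound in \eqref{eq:scale} as $\kappa\to0$.
\end{proof}

\section{Optimal order over amenable groups}\label{sec:group}

Finite subgroups allow an algebraic construction in which no markers are needed.
Averaging over the lower levels then removes all Fourier characters of low degree.
Khot and Naor \cite{KN} used this effect for quotients of the discrete cube by
linear codes.

Let $G$ be as in Theorem \ref{thm:group}.
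Write its subgroup $\bigoplus_{\N}\Z/2\Z$ as the direct sum of an infinite subgroup
$Z$ and finite subgroups $H_1,H_2,\dots$ with $100j^2\le|H_j|<200j^2$.
Choose subgroups $Z_1\subset Z_2\subset\cdots\subset Z$ with $j/2<|Z_j|\le j$, and
put $\Gamma_j:=Z_jH_j$.
All cosets below are right cosets.

Let $V_j\subset\F_2^G$ be the compact group of functions that are constant on every
coset of $\Gamma_j$.
Let $\zeta^j$ be Haar distributed on $V_j$; it consists of one independent fair bit
for each coset.
Let $Y^J$ be Haar distributed on the closure of $V_J+V_{J+1}+\cdots$, and put
$X:=Y^1$.
A continuous surjective homomorphism of compact groups preserves Haar measure.
So for each $J$ we can realize
\begin{equation}\label{eq:sum}
X=\zeta^1+\dots+\zeta^{J-1}+Y^J
\end{equation}
with independent summands.

For a finite set $S\subset G$, put $\chi_S(x):=(-1)^{\sum_{g\in S}x_g}$.
Let $S_j$ be the set of cosets of $\Gamma_j$ containing an odd number of points of
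$S$.
Then $\chi_S(\zeta^j)$ is a Walsh character of degree $|S_j|$ in the bits of
$\zeta^j$.

\begin{lem}\label{lem:degree}
If $S_1,\dots,S_{j-1}$ are empty and $S_j$ is not, then $|S_j|\ge2^{j-1}$.
\end{lem}

\begin{proof}
The group $H_1\cdots H_{j-1}$ acts freely on the cosets of $\Gamma_j$ by left
multiplication.
For $i<j$, the union of an $H_i$-orbit is a union of cosets of $\Gamma_i$, because
$Z_i\subset Z_j$.
Hence $S_j$ meets every $H_i$-orbit in an even number of elements.

We show by induction on $i<j$ that an orbit of $H_1\cdots H_i$ which meets $S_j$
contains at least $2^i$ of its elements.
This is clear for $i=0$.
For $i\ge1$, the $H_i$-orbit of an element of $S_j$ contains a second one.
By freeness, the two lie in different orbits of $H_1\cdots H_{i-1}$, and the
induction hypothesis applies to both.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
We begin with \eqref{eq:moment}.
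Put $\delta^2:=\sum_{g\in F}\delta_g(f)^2$.
The restrictions of $V_1+\dots+V_J$ to $F$ form an increasing sequence of subspaces
of $\F_2^F$.
So we may take $X_F=(\zeta^1+\dots+\zeta^J)_F$ for some $J$.
Let
\[
f_j:=\E[f(X_F)\mid\zeta^j,\dots,\zeta^J],\qquad f_{J+1}:=\E f(X_F).
\]
Expanding $f=\sum_{S\subset F}\hat f(S)\chi_S$, we find
\[
f_j-f_{j+1}=\sum_{S:\ S_1=\dots=S_{j-1}=\emptyset\ne S_j}
\hat f(S)\prod_{i=j}^J\chi_S(\zeta^i).
\]

Condition on $\zeta^{j+1},\dots,\zeta^J$, and regard $\psi:=f_j-f_{j+1}$ as a
function of the bits of $\zeta^j$.
Changing the bit of a coset $B$ changes $\psi$ by at most
$c_B:=\sum_{g\in B\cap F}\delta_g(f)$, and
\[
\sum_Bc_B^2\le|\Gamma_j|\,\delta^2\le200j^3\delta^2.
\]
By Lemma \ref{lem:degree}, only characters of degree at least $2^{j-1}$ occur in
$\psi$.
Parseval's identity therefore gives
\[
2^{j-1}\E\psi^2\le\sum_T|T|\,\hat\psi(T)^2\le\frac14\sum_Bc_B^2.
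\]
Proposition \ref{prop:mcd} also applies to $\psi$, which has mean zero.
Removing the conditioning, we obtain
\[
\|f_j-f_{j+1}\|_{L^2}\le10\cdot2^{-j/2}j^{3/2}\delta,\qquad
\|f_j-f_{j+1}\|_{L^{2p}}\le C'_p\,j^{3/2}\delta.
\]
H\"older's inequality, with weight $1/(p-1)$ on the first bound, yields
\[
\|f_j-f_{j+1}\|_{L^p}\le C''_p\,2^{-j/(2p-2)}j^{3/2}\delta.
\]
Summing over $j$ proves \eqref{eq:moment}.
A $1$-Lipschitz function on $M_F(X)$ has $\delta^2\le1/|F|$, so the bound on the
observable diameter follows from Chebyshev's inequality.

We turn to the tail.
In \eqref{eq:sum}, $\E[\chi_S(X)\mid Y^J]$ equals $\chi_S(Y^J)$ if
$S_1,\dots,S_{J-1}$ are empty, and equals $0$ otherwise.
Suppose that $|S|<2^{J-1}$.
In the first case, Lemma \ref{lem:degree} forces every $S_j$ to be empty, so that
$\chi_S(Y^J)=1$.
Thus $X_F$ is independent of $Y^J$ whenever $|F|<2^{J-1}$.
By Lemma \ref{lem:tail}, the tail is trivial.

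It remains to show that $X$ is not a factor of an i.i.d.\ process.
For $J\ge2$, put $P_J:=H_1\cdots H_{J-1}$.
Choose a F{\o}lner sequence $\{F_J\}$ with $Z_JP_JF_J=F_J$.
Such a sequence exists, since left multiplication by a fixed finite subgroup
enlarges F{\o}lner sets by a vanishing proportion.
As $Y^J$ is constant on cosets of $Z_J$,
\[
H(Y^J_{F_J})\le a_J:=\frac{|F_J|\log2}{|Z_J|}=o(|F_J|).
\]

Let $\mathcal V\subset\F_2^{P_J}$ be the sum, over $j<J$, of the spaces of
$H_j$-invariant functions.
Then
\[
\dim\mathcal V\le|P_J|\sum_j\frac1{|H_j|}\le\frac{|P_J|}{60}.
\]
Identify each coset of $P_J$ with $P_J$.
By \eqref{eq:sum}, the restriction of $X-Y^J$ to such a coset belongs to
$\mathcal V$.
On the other hand, the restriction of $X$ to it is uniform, because the law of $X$
is $V_J$-invariant and $P_J\cap\Gamma_J$ is trivial.
By Hoeffding's inequality, a uniform element of $\F_2^{P_J}$ lies within
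$d_{P_J}$-distance $1/4$ of $\mathcal V$ with probability at most
\[
2^{|P_J|/60}e^{-|P_J|/8}\le\frac12.
\]

For $x,y\in\F_2^{F_J}$, let $\varphi_y(x)$ be the average, over the cosets of $P_J$
in $F_J$, of the distance from the restriction of $x-y$ to $\mathcal V$.
The function $\varphi_y$ is $1$-Lipschitz on $M_{F_J}(X)$ and has mean at least
$1/8$.
It vanishes almost surely under the conditional law given $Y^J_{F_J}=y$.
Hence $\Delta(M_{F_J}(X);a_J)\ge1/8$ for all $J\ge2$, and Corollary \ref{cor:iid}
gives the conclusion.
\end{proof}

\end{document}
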